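# Mounds and uphill currents in the Wolf–Villain model in high dimensions: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the Wolf–Villain growth model has a mounding instability in the limit of high substrate dimension. The growth rule is unmodified, and the substrate is a hypercubic lattice with generic helical boundary conditions. We calculate the diffusion current on tilted surfaces exactly. For a slope $m<1/2$ along a fixed fraction of the axes it equals $1-3m$, so it is uphill at small slopes and downhill above $1/3$. We also show that certain surfaces with arbitrarily small slopes develop mounds of any prescribed even wavelength $L\ge12$. The height of these mounds is proportional to $L$, and their flanks take the slope at which the current vanishes. An incorporation radius $R$ moves the zero of the current to $1/(2R+1)$ but does not remove the uphill current.

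&nbsp;

When a growing film conserves mass, its large-scale morphology is governed by the dependence of the surface diffusion current on the inclination [1]. A downhill current smooths the surface. An uphill current amplifies modulations into mounds, which are expected to steepen until the current vanishes [1,2]. For lattice models this current usually has to be measured, since it is seldom possible to derive it from the growth rule.

The Wolf–Villain (WV) model [3], in which a deposited particle moves to the most highly coordinated site nearby, has no step-edge barrier. Nevertheless, Šmilauer and Kotrla [4] found mounds in simulations in 3+1 and 4+1 D. In 3+1 D they measured a current that changes from uphill to downhill near the slope of the mounds, and they left its origin open. Later simulations found mounds in 2+1 D as well, and traced them to currents near particular step configurations [5,6]. A renormalization-group treatment of a regularized continuum equation also predicts unstable growth [7]. These results are numerical or approximate. We know of no proof of the instability, and no exact calculation of the current during growth or of the selected slope, in any dimension.

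Below we obtain all three for a substrate dimension $d\to\infty$. Other growth models have been studied in this limit on the complete graph [8], which cannot support a tilt or a mound, so we keep the hypercubic lattice. Particles land on each site at unit rate. The coordination $v(x)$ is the number of nearest neighbors of $x$ whose height exceeds $h(x)$. A particle is incorporated at a site of maximal $v$ within lattice distance $R$ of its landing site. The WV model has $R=1$. Our results hold for any way of breaking ties, including the usual one.

To specify the boundary conditions, divide the axes into groups $I_0,\dots,I_k$ of sizes $p_0,\dots,p_k$. Choose a prime $N$ and residues $g_1,\dots,g_d$, and put

$$z_a(x)=\sum_{i\in I_a}x_i\quad(1\le a\le k),\qquad \gamma(x)=\sum_{i=1}^d g_ix_i \bmod N .$$

Fix integers $L_a>2R$ and slopes $m_a$ with $m_aL_a\in\mathbb Z$. A vector $x'$ is a period if $\gamma(x')=0$ and $L_a$ divides $z_a(x')$ for each $a$. For every period we impose $h(x+x')=h(x)-m\cdot z(x')$. Let $\lambda>0$ satisfy

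$$\Big|\frac1{p_a}\sum_{i\in I_a}e^{2\pi \mathrm{i}\,qg_i/N}\Big|\le\lambda\qquad(0\le a\le k,\ \ 0<q<N).\tag{1}$$

If $\lambda<1$, the substrate consists of $L_1\cdots L_k$ *slices* labeled by $z$, each with $N$ sites labeled by $\gamma$. We call a sequence of substrates *admissible* if $k$ and the $L_a$ are fixed and

$$d,N\to\infty,\qquad \lambda\to0,\qquad p_0/d\to\alpha_0>0,\qquad p_a/2d\to\alpha_a>0\quad(a\ge1).$$

Generic choices are admissible, as in the Alon–Roichman theorem [9]. Take $N$ between $e^{d/\ln d}$ and twice this number, and draw the $g_i$ independently and uniformly. By Hoeffding's inequality, (1) fails with probability at most $4N\sum_a e^{-p_a\lambda^2/4}$, which tends to zero for $\lambda=(\ln d)^{-1/4}$. A nonzero period of lattice length at most $l<N$ exists with probability at most $(2d+1)^l/N$, which tends to zero for $l=d/(2\ln^2d)$. These substrates therefore coincide with $\mathbb Z^d$ out to a diverging distance.

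We say that growth *starts from the profile* $u_z(0)$ if every column of slice $z$ has height $\lfloor u_z(0)\rfloor$ or one more, and the mean height of the slice tends to $u_z(0)$. The arrangement within a slice is arbitrary.

Our first result concerns the morphology. Take $k=2$, write $z=(j,y)$ with $-L/2<j\le L/2$, and give the values $j=0,1,-1,2,-2,\dots,L/2$ the *ranks* $r(j)=0,1,2,\dots,L-1$.

**Theorem 1.** *Let $R=1$, let $L_1=L\ge12$ be even, let $L_2=K\ge8$, and let $m=(0,1/K)$. There is $\delta=\delta(L,K)>0$ such that the following holds on every admissible sequence with $2\alpha_1<\delta\min(\alpha_0,\alpha_2)$. If growth starts from*

$$u_{j,y}(0)=-\,[\,y+|j|+r(j)\,]/K,\tag{2}$$

*the mean heights of the slices converge in probability, uniformly on bounded time intervals, to deterministic functions $u_{j,y}(t)$. For all sufficiently large $t$,*

$$\Big|\,u_{j,y}(t)-u_{0,y}(t)+\frac{1+1/K}{3}\,|j|\,\Big|<3 .\tag{3}$$

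All slopes of (2) are at most $3/K$, and its modulation in $j$ is at most $3L/2K$. Both are arbitrarily small for large $K$. Yet the surface develops a mound with a triangular cross section, of height at least $L/6-3$. The surface width is then at least $L/(12\sqrt3)-O(1)$, where the error is bounded by an absolute constant.

The second result concerns the current. Let $J_a$ be the total decrease of $z_a$ in the relaxation moves made up to time $t$, per site and unit time. On the plane $-m\cdot z$ the current is uphill if $m\cdot J>0$.

**Theorem 2.** *Let $R=1$ and $1/2>m_1>\dots>m_k>0$, and let growth start from $u_z(0)=-m\cdot z$. On every admissible sequence and for every $t>0$,*

$$J_a\to m_{a-1}-2m_a+m_{a+1}\tag{4}$$

*in probability, where $m_0=1-m_1$ and $m_{k+1}=0$. The limiting current is uphill for $m_1<1/3$ and downhill for $m_1>k/(2k+1)$. For $k=1$ it equals $1-3m$.*

For $k=2$, Eq. (4) gives $J_1=1-3m_1+m_2$, which vanishes exactly at the flank slope in (3).

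We first reduce the growth to a deterministic evolution. Call a pair $b=(z,\ell)$, $\ell\in\mathbb Z$, a *cell*. It stands for the $N$ positions just above height $\ell$ in slice $z$, and cells related by the boundary conditions are identified. With $\phi(s)=\min(1,\max(0,s))$, a profile $u$ assigns to each cell a filling and a mean coordination,

$$\rho_{z,\ell}=\phi(u_z-\ell),\qquad W_{z,\ell}=\alpha_0\rho_{z,\ell}+\sum_{a=1}^k\alpha_a\,(\rho_{z+e_a,\ell}+\rho_{z-e_a,\ell}).\tag{5}$$

A cell is *open* if $\rho_b<1$ and *closed* otherwise. It is *within reach* of slice $z$ if it lies in a slice $z+e$ with $|e|_1\le R$.

We call a continuous $u(t)$ a *strict solution* if two conditions hold. First, at all times exactly one of the open cells within reach of each slice maximizes $W$. We call this cell the *target* of the slice. Second, $u_z(t)-u_z(0)$ is the time integral of the number of slices whose target lies in $z$. Since $W_{z,\ell}$ is nonnegative and nonincreasing in $\ell$, a target has $W>0$ and is the lowest open cell of its slice.

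**Lemma 1.** *Let $u$ be a strict solution, and let growth start from $u(0)$ on an admissible sequence. Let $Nf_{z,b}(t)$ count the particles that have landed in slice $z$ and entered cell $b$. Then $f_{z,b}(t)$ converges to the length of time for which $b$ has been the target of $z$. The mean heights and integrated currents converge to those of $u$. Convergence is in probability, uniformly on bounded time intervals.*

The proof combines the expander mixing inequality [10] with the fluid-limit method of queueing theory [11]. Spectral gaps have been used before to justify mean-field limits [12]. The extra difficulty here is that a particle maximizes over a diverging number of sites, so rare atypical sites could capture much of the flux. They fail to do so because each position can be filled only once.

*Proof.* Let $\hat\rho_{z,\ell}$ be the actual fraction of columns of slice $z$ higher than $\ell$. Form $\hat W$ from $\hat\rho$ as in (5), with the weights $p_0/d$ and $p_a/2d$. Let $v_\ell(x)$ be the fraction of neighbors of $x$ higher than $\ell$.

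Averaging over the neighbors in a given slice is a convolution on $\mathbb Z_N$. By (1), its nontrivial Fourier multipliers have modulus at most $\lambda$. It therefore maps the indicator of a set of density $\rho$ to a function with mean $\rho$ and variance at most $\lambda^2\rho$, and so does any product of such averages. By convexity, for $b=(z,\ell)$,

$$\frac1N\sum_{x\in\text{slice }z}\big(v_\ell(x)-\hat W_b\big)^2\le\lambda^2\hat W_b .\tag{6}$$

This gives a lower bound on the coordination that particles find. Let $b=(z',\ell)$ be within reach of $z$, and suppose that at least $2\lambda N$ columns of $z'$ have height exactly $\ell$. By (6), those among them with $v/2d\ge\hat W_b-\sqrt\lambda$ form a set $A$ with $|A|\ge\lambda N$. Call a site of slice $z$ *unlucky for $b$* if the supposition holds but no site of $A$ lies within distance $R$. Apply to the indicator of $A$ a product of between 1 and $R$ averages leading from $z$ to $z'$. The result vanishes at unlucky sites, so their density is at most $\lambda^2N/|A|\le\lambda$. Hence the expected number of particles landing on such sites up to time $t$ is at most $\lambda Nt$.

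It also gives an upper bound. Any $\beta_bN$ particles that enter a cell $b$ before time $t_2$ occupy distinct columns, and heights only increase. By (6) and the Cauchy–Schwarz inequality, their coordinations at incorporation satisfy

$$\frac1N\sum\frac{v}{2d}\le\beta_b\hat W_b(t_2)+\lambda\sqrt{\beta_b\hat W_b(t_2)} .\tag{7}$$

Fix a time horizon. Every subsequence has a further subsequence along which, almost surely, the number of arrivals in each slice divided by $N$ tends uniformly to $t$, and the number of unlucky arrivals is $o(N)$ for each cell. Fix such a realization. The increments of the $f_{z,b}$ are bounded by those of the scaled arrivals, so these functions have joint uniform limit points, which are Lipschitz. We show that every limit point has the asserted form.

Suppose it does up to time $t_1$. Let $b=(z',\ell)$ be the target of $z$ at $t_1$, and put $c=W_b(t_1)$. Let $\mathcal F$ be the set of the other cells within reach of $z$ that are open at $t_1$. By continuity, and by monotonicity in $\ell$, there are $t_2>t_1$ and $c'<c$ with the following properties for large $d$:

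- $b$ remains the target of $z$ on $[t_1,t_2]$;
- the fraction of columns of $z'$ with height $\ell$ stays bounded away from zero on $[t_1,t_2]$;
- $\hat W_{b'}(t_2)\le c'$ for all $b'\in\mathcal F$.

By the lower bound, all but $o(N)$ of the particles landing in $z$ during $[t_1,t_2]$ find $v/2d\ge c-o(1)$. Let $\beta N$ of these arrivals enter $\mathcal F$. Summing (7) gives

$$c\beta-o(1)\le c'\beta+\lambda\Big(\beta\sum_{b'\in\mathcal F}\hat W_{b'}(t_2)\Big)^{1/2}.$$

The last sum is bounded because the mean heights are. Thus $\beta\to0$. The cells closed at $t_1$ have only $o(N)$ vacancies in total, so all but $o(N)$ of the particles enter $b$.

Doing this for each slice extends the agreement beyond $t_1$, and by continuity it holds up to the horizon. Finitely many cells then account for the entire flux, so the mean heights and currents converge too. ∎

To construct strict solutions, we prescribe the order in which each slice feeds the cells and then check that the growth rule reproduces it. Let $n$ be the number of slices within reach of a slice. Arrange the cells within its reach in a doubly infinite *list*, in which advancing $n$ places raises $\ell$ by one. Each cell $b$ occurs in $n$ lists. Denote its immediate predecessors in them by $\pi_1b,\dots,\pi_nb$. Put $a_b=u_z(0)-\ell$ for $b=(z,\ell)$, and let $S(z,\ell)=(z-e_k,\ell)$. Suppose there is a partial order $\prec$ on cells such that:

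1. $\pi_ib\prec b$, and $b\prec b'$ implies $\pi_ib\preceq\pi_ib'$;
2. the $a_b$ are multiples of a fixed number and decrease strictly along $\prec$;
3. $S$ is one of the $\pi_i$, commutes with all of them, and is an automorphism of $\prec$.

Set $T_b=0$ if $a_b\ge1$. In order of decreasing $a_b$, define

$$\sigma_b(t)=\phi(a_b)+\sum_{i=1}^n(t-T_{\pi_ib})^+,\qquad \rho_b=\min(1,\sigma_b),\qquad T_b=\min\{t\ge0:\rho_b(t)=1\}.\tag{8}$$

**Lemma 2.** *Let $b\prec b'$.*

*(a) $\rho_b\ge\rho_{b'}$, and $T_b<T_{b'}$ unless both vanish.*

*Suppose also that $b'$ is open at time $t$ and that $\pi_ib\ne\pi_ib'$.*

*(b) If $\pi_ib\prec c$ for some cell $c$ closed at time $t$, then $\rho_b(t)>\rho_{b'}(t)$.*

*(c) If $\pi_ib$ is closed at time $t$, then $\Delta_{b,b'}:=\rho_b-\rho_{b'}+\rho_{Sb}-\rho_{Sb'}$ is positive at time $t$.*

*Proof.* We prove (a) by induction on decreasing $a_{b'}$, the case $a_{b'}\ge1$ being trivial. By induction $T_{\pi_ib}\le T_{\pi_ib'}$ for all $i$. Hence $\sigma_b\ge\sigma_{b'}$ and $T_b\le T_{b'}$ for every $b\prec b'$.

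If $\pi_ib\ne\pi_ib'$, there are two cases. When $T_{\pi_ib}=0$, we have $a_b>0$, because $a$ drops by less than 1 between consecutive cells of a list. Then $\phi(a_b)>\phi(a_{b'})$, so $\sigma_b>\sigma_{b'}$ at all times. Otherwise $T_{\pi_ib}<T_{\pi_ib'}\le T_{b'}$, and $\sigma_b(t)>\sigma_{b'}(t)$ for all $t>T_{\pi_ib}$.

Taking $\pi_i=S$ gives $\sigma_b(T_{b'})>1$, which completes (a). The same two cases, together with (a), give (b).

For (c), suppose first that $Sb'$ is open. Then (b) applies to $Sb\prec Sb'$, since $\pi_iSb\prec\pi_ib$. If $Sb'$ is closed, (b) applies to $b\prec b'$ with the map $S$. ∎

By (a), the cells of each list close in order, and a cell stays empty while the cell below it is open. The $\rho_b$ therefore come from a profile $u(t)$, in which every slice feeds the first open cell of its list at unit rate. This profile is a strict solution provided that the first open cell always has a larger $W$ than each of the next $n$ cells.

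We now construct the mounds.

*Proof of Theorem 1.* Put $Q=L-1$ and $\kappa=K-2$. Label the cell $((j,y),\ell)$ by $[r,\nu]$, where $r=r(j)$ and $\nu=y+K\ell+|j|$. Then $a_{[r,\nu]}=-(\nu+r)/K$ and $S[r,\nu]=[r,\nu-1]$. The neighbors of $[r,\nu]$ in the $y$ direction are $[r,\nu\pm1]$. Its neighbors in the $j$ direction are

- $[1,\nu+1]$ and $[2,\nu+1]$ for $r=0$;
- $[\max(r-2,0),\nu-1]$ and $[\min(r+2,Q),\nu+1]$ for $0<r<Q$;
- $[Q-2,\nu-1]$ and $[Q-1,\nu-1]$ for $r=Q$.

A cell and its four neighbors form a *star*, which we order first by rank and then by $\nu$. The list of a slice is the succession of the stars centered on its own cells, with $\nu$ increasing by $K$ from one star to the next.

Two of the five predecessors of $b$ equal $Sb$. The table gives the other three. In it, $r$ stands for $[r,\nu]$, each superscript minus lowers $\nu$ by $\kappa$, and ranks above $Q$ are read as $Q$.

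| $b$ | $\pi_1b$ | $\pi_2b$ | $\pi_3b$ |
|---|---|---|---|
| $0$ | $2^-$ | $3^-$ | $4^-$ |
| $1$ | $0$ | $0$ | $5^-$ |
| $2$ | $0$ | $1$ | $6^-$ |
| $3\le r\le Q-2$ | $r-2$ | $r-2$ | $(r+4)^-$ |
| $Q-1$ | $Q-3$ | $Q-3$ | $Q-2$ |
| $Q$ | $Q-2$ | $Q-1$ | $Q-1$ |

Let $\prec$ be generated, for all $\nu$, by

$$Sb\prec b,\qquad r\prec r+1\ \ (r<Q),\qquad 4^-\prec0,\qquad (r+5)^-\prec r\ \ (r\text{ odd},\ r\le Q-4).\tag{9}$$

Since $\kappa\ge6$, each relation increases $\nu+r$. So $\prec$ is a partial order and condition 2 holds. Condition 3 is clear, and $\pi_ib\prec b$ follows from the table.

It remains to see that $\pi_1,\pi_2,\pi_3$ preserve the relations (9) weakly. For the first relation this is clear. For the second, each column of the table is nondecreasing. The remaining relations have the following images, each ordered entry by entry according to (9):

$$\begin{array}{lrcl}
4^-\prec0: & (2^-,2^-,8^{--})&\preceq&(2^-,3^-,4^-),\\
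r=1: & (4^-,4^-,10^{--})&\preceq&(0,0,5^-),\\
3\le r\le Q-8: & ((r{+}3)^-,(r{+}3)^-,(r{+}9)^{--})&\preceq&(r{-}2,\,r{-}2,\,(r{+}4)^-),\\
r=Q-6: & ((Q{-}3)^-,(Q{-}3)^-,(Q{-}2)^-)&\preceq&(Q{-}8,\,Q{-}8,\,(Q{-}2)^-),\\
r=Q-4: & ((Q{-}2)^-,(Q{-}1)^-,(Q{-}1)^-)&\preceq&(Q{-}6,\,Q{-}6,\,Q^-).
\end{array}$$

Thus Lemma 2 applies. The resulting profile does not depend on the weights $\alpha_a$. We determine its late-time shape and then verify that it is a strict solution.

For $\nu\ge0$, Eq. (8) and Lemma 2(a) give the linear recursion

$$\sum_{i=1}^5\,(T_b-T_{\pi_ib})=1 .\tag{10}$$

Put $H=L/2$ and $\eta_i=\frac16\big[1-(-\tfrac12)^{H-i}\big]$. Then $\eta_H=0$, $\eta_{H-1}=\frac14$, $\eta_{H-2}=\frac18$ and $2\eta_i+\eta_{i+1}=\frac12$. Define

$$\tau_0=0,\qquad\tau_1=\tfrac12-\eta_1,\qquad\tau_{2i}-\tau_{2i-1}=\tau_{2i+1}-\tau_{2i}=\eta_i\quad(1\le i<H).$$

We claim that

$$T^*_{[r,\nu]}=(\nu+\kappa\tau_r)/K\tag{11}$$

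solves (10). For $3\le r\le Q-2$ the equation reads $2(\tau_r-\tau_{r-2})=\tau_{\min(r+4,Q)}-\tau_r$. Both sides equal $1-2\eta_i$ for $r=2i-1$, and $\frac12+\eta_i$ for $r=2i$. For $r=0,1,2$ it reads

$$\tau_2+\tau_3+\tau_4=2,\qquad 3\tau_1=\tau_5,\qquad 3\tau_2=\tau_1+\tau_6,$$

and these follow from $2\eta_i+\eta_{i+1}=\frac12$. For $r=Q-1$ and $r=Q$ it reads $2\eta_{H-2}+3\eta_{H-1}=1$ and $4\eta_{H-1}=1$.

Moreover, $T^*$ increases strictly along $\prec$. Indeed, $\tau_r$ is strictly increasing and $\tau_4=1-\eta_1<1$. For $r=2i-1\le Q-4$ we have $\tau_{\min(r+5,Q)}-\tau_r=\frac12+2\eta_i\le\frac78$.

By (10), the difference $E=T-T^*$ at a cell is the mean of its values at the five predecessors. Consider the window $\nu_0-\kappa<\nu\le\nu_0$, with $\nu_0\ge0$. Each value of $E$ in the next window of length $\kappa$ is a convex combination of the values in this one. The cell $[0,\nu_0]$ always has weight at least $5^{-L-K}$, since it is reached by applying $\pi_1$ until the rank is zero and then applying $S$. The ranges of $E$ on successive windows are therefore nested and shrink geometrically. Hence $E$ tends to a constant as $\nu\to\infty$.

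The nondecreasing function $u_{j,y}$ reaches $\ell+1$ when the cell $((j,y),\ell)$ closes. So (11) gives, for a constant $C$,

$$\big|\,u_{j,y}(t)-t-C+(y+|j|+\kappa\tau_{r(j)})/K\,\big|\le1+o(1)\qquad(t\to\infty).$$

From $\sum_{i<H}|\eta_i-\frac16|\le\frac16$ and $\eta_i\le\frac14$ we get $\big|\tau_{r(j)}-|j|/3\big|\le\frac23$. Since $(1+\kappa/3)/K=(1+1/K)/3$, this proves (3).

To verify strictness, write $W_b=U_b+\alpha_1X_b$. Here $U_b=\alpha_0\rho_b+\alpha_2(\rho_{Sb}+\rho_{S^{-1}b})$ is nonincreasing along $\prec$, and $X_b\in[0,2]$ is the total filling of the two neighbors in the $j$ direction.

Let $c,b,b'$ be consecutive in a list, with $T_b>0$, so that $b$ is the first open cell during $[T_c,T_b)$. Lemma 2(c) applies if $c=\pi_ib\ne\pi_ib'$ for some $i$. The table shows that a predecessor $b$ of $b'$ satisfies $\pi_ib=\pi_ib'$ in only three cases. Two are $(b,b')=(1,2)$ and $(4^-,0)$ with $i=1$, where we may use $i=2$ instead. The third gives the single exception

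$$(c,b,b')=(Q^-,\,Q-4,\,Q-2).\tag{12}$$

For every other triple, $\Delta_{b,b'}$ has a positive minimum on $[T_c,T_b]$. As $\nu\to\infty$, these minima converge to the finitely many values obtained from $T^*$ with the term $\phi(a_b)$ omitted. Those values are positive by the proof of Lemma 2(b,c), because $T^*$ increases strictly along $\prec$. All the minima therefore exceed some $\delta(L,K)>0$. For any cell $b''$ after $b$ in the list,

$$W_b-W_{b''}\ge\delta\min(\alpha_0,\alpha_2)-2\alpha_1>0 .$$

In the case (12), $b=[Q-4,\nu]$, and the next five cells are

$$[Q-2,\nu],\quad[Q-2,\nu+1],\quad[Q-2,\nu+2],\quad[Q,\nu+2],\quad[Q-4,\nu+K].$$

Each of these cells $b''$ has one $j$-neighbor $\succeq[Q-4,\nu-1]$ and the other $\succeq[Q-2,\nu+1]$. Hence

$$X_b-X_{b''}\ge\rho_{[Q-6,\nu-1]}-\rho_{[Q-4,\nu-1]}\ge0 .$$

If $Sb=[Q-4,\nu-1]$ is open, the last inequality is strict by Lemma 2(b), because $\pi_3[Q-6,\nu-1]\prec c$. If $Sb$ is closed, then $U_b>U_{b'}\ge U_{b''}$ by Lemma 2(c) with the map $S$. In both cases $W_b>W_{b''}$.

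The profile is thus a strict solution, and Lemma 1 completes the proof. ∎

The same construction gives the current on tilted surfaces.

*Proof of Theorem 2.* Give the cell $(z,\ell)$ the phase $s=\ell+m\cdot z$, so that $a_b=-s$. Let $b\prec b'$ mean $s<s'$, and order each list by phase. The points $m\cdot e$ with $|e|_1\le R$ are distinct modulo 1 and cut the circle $\mathbb R/\mathbb Z$ into arcs. Let $G(e)$ be the length of the arc ending at $m\cdot e$.

The predecessor maps are translations that lower the phase by the amounts $G(e)$, and the one for $e=0$ is $S$. So conditions 1–3 hold. If $b$ is the first open cell of a list and $b'$ comes later, Lemma 2(a) gives $W_b\ge W_{b'}$ term by term. Lemma 2(c) makes the inequality strict. Hence Lemma 1 applies.

At time $t$ the closed cells are those with phase at most some phase $s(t)$. Slice $z$ uses the displacement $e$ exactly when

$$s(t)-m\cdot z\in[\,m\cdot e-G(e),\ m\cdot e\,)\pmod 1 .$$

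As $z$ runs over the slices, $m\cdot z$ is uniformly distributed on a finite subgroup of the circle. This subgroup contains $s(t)$ and the endpoints of all the arcs. The fraction of slices using $e$ is therefore $G(e)$ at all times, and

$$J=-\sum_eG(e)\,e .\tag{13}$$

Put $D_a=m_a-m_{a+1}$ for $0\le a\le k$, so that $D_0=1-2m_1$. Then $G(-e_a)=D_{a-1}$ and $G(e_a)=D_a$, which gives (4). Summation by parts yields

$$m\cdot J=m_1(1-2m_1)-\sum_{a=1}^kD_a^2 .$$

The last sum lies between $m_1^2/k$ and $m_1^2$, and the statements about the sign follow. ∎

The solution shows what drives the uphill current. For $k=1$, a terrace is on average $1/m$ slices wide. Its partial coverage by the next layer decreases away from the ascending step. With many neighbors, the coordination measures this coverage accurately, so even particles far from a step move one slice uphill. Only two slices per terrace behave differently. The slice at the foot of the ascending step keeps its particles, and the slice at the edge of the descending step sends them down. This gives $J=(1-2m)-m$.

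Unlike the currents near steps discussed in Refs. [5,6], this current is carried by the whole terrace. It resembles the current of a step model with a strong Schwoebel barrier and downward incorporation near step edges [13], although no barrier is present. In low dimensions the coordination takes few values and measures the coverage poorly. This suggests, but does not prove, why the instability is stronger in higher dimensions.

We finally consider a larger range of incorporation. Ref. [4] used a cube around the landing site, whereas we use the ball of lattice radius $R$. For $k=1$ and $0<m<1/2R$, the proof of Theorem 2 holds unchanged up to (13). Now $G(-R)=1-2Rm$, and $G(e)=m$ for $-R<e\le R$. Thus

$$J=R\,[\,1-(2R+1)\,m\,].\tag{14}$$

The current is uphill at small slopes for every $R$, while its zero moves down to $1/(2R+1)$. This agrees qualitatively with the observation in Ref. [4] that a larger range lowers the roughness and leaves the instability in place.

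In conclusion, the uphill current, its reversal at larger slopes, and the growth of mounds with the zero-current slope all follow rigorously from the WV rule in high dimensions. The limit $d\to\infty$ is taken at fixed time, and the time may then be arbitrarily large. The mounds are ridges grown from a specified, arbitrarily small modulation of a slightly miscut substrate. We have not treated their appearance from noise alone, their coarsening, or the stationary state at fixed $d$. The proof uses the mixing condition (1), which cubic boxes do not satisfy with small $\lambda$, so a proof in 3+1 and 4+1 D remains open.
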